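# Scott sentences of computable structures realize all computable infinitary spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov, Knight and Souldatos proved that the Hanf number for Scott sentences of computable structures is $\beth_{\omega_1^{CK}}$. We determine the spectra of these sentences: they are exactly the nonempty spectra of computable infinitary sentences. This follows from an effective ZFC construction that turns any $L_{\omega_1\omega}$-sentence with an uncountable model into a complete sentence with models in exactly the same infinite cardinalities. As consequences, we obtain complete sentences with right-open spectra, show that the cardinals characterized by complete sentences are closed under exponentiation, and show that every uncountable characterizable cardinal is homogeneously characterizable.

## 1. Introduction

Vocabularies are countable, and they are computable in all effective statements. For $\varphi\in L_{\omega_1\omega}$, the *spectrum* $\operatorname{Spec}(\varphi)$ is the class of infinite cardinals in which $\varphi$ has a model. It is downward closed by the Löwenheim–Skolem theorem. We say that $\varphi$ *characterizes* $\kappa$ if $\operatorname{Spec}(\varphi)=[\aleph_0,\kappa]$.

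A *Scott sentence* of a countably infinite structure $\mathcal A$ is a sentence whose countable models are exactly the copies of $\mathcal A$. Such sentences are also called *complete*. All Scott sentences of $\mathcal A$ are equivalent, and we write $\operatorname{Spec}(\mathcal A)$ for their spectrum.

A unary predicate $P$ is a set of *absolute indiscernibles* in $\mathcal A$ if $P^{\mathcal A}$ is infinite and each of its permutations extends to an automorphism. A Scott sentence of $\mathcal A$ *homogeneously characterizes* $\kappa$ if it characterizes $\kappa$ and, for some such $P$, has a model $M$ with $|P^M|=\kappa$.

### Previous results

Goncharov, Knight and Souldatos [GKS] proved that if $\mathcal A$ is computable, or hyperarithmetical, and $\operatorname{Spec}(\mathcal A)$ contains every $\beth_\alpha$ with $\alpha<\omega_1^{CK}$, then it contains all infinite cardinals. They also characterized each such $\beth_\alpha$ by a computable structure. Thus the Hanf number is $\beth_{\omega_1^{CK}}$.

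Even without computability, the spectra of complete sentences have been studied through constructions for particular cardinals or cardinal operations.

- Malitz [Ma] under GCH, and Baumgartner [Ba] in ZFC, treated the cardinals $\beth_\alpha$ for $\alpha<\omega_1$.
- Knight [Kn] characterized $\aleph_1$, and Hjorth [Hj] characterized every $\aleph_\alpha$ with $\alpha<\omega_1$. Hjorth's successor step gives several candidate sentences. Lücke and Souldatos [LüS] showed that ZFC does not decide which one works.
- Baldwin, Koerwien and Laskowski [BKL] gave explicit homogeneous characterizations of $\aleph_n$ for $1\le n<\omega$. Souldatos [So1] conjectured that no cardinal of cofinality $\omega$ is homogeneously characterizable.
- Souldatos [So1, So2, So3] showed that if a complete sentence characterizes $\kappa$, then complete sentences characterize $2^{\kappa^+}$ and $\kappa^{\aleph_\alpha}$ for $\alpha<\omega_1$. The case of $2^\kappa$ is left open in [So2].
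- Sinapova and Souldatos [SS] state the open problem of finding a complete sentence with a right-open spectrum, that is, $[\aleph_0,\lambda)$ for an uncountable limit cardinal $\lambda$. They also ask for one whose spectrum is consistently right-open and consistently right-closed.

### New results

**Theorem A.** For every sentence $\varphi\in L_{\omega_1\omega}$ there is a countable structure $\mathcal A_\varphi$, in a fixed computable relational vocabulary, with an infinitary $\Pi_2$ Scott sentence $\sigma_\varphi$ such that:

1. $\operatorname{Spec}(\sigma_\varphi)=\operatorname{Spec}(\varphi)\cup\{\aleph_0,\aleph_1\}$.
2. $\mathcal A_\varphi$ has a set $P$ of absolute indiscernibles. For each $\kappa\in\operatorname{Spec}(\sigma_\varphi)$ there is $M\models\sigma_\varphi$ with $|M|=|P^M|=\kappa$.
3. $\mathcal A_\varphi$ and $\sigma_\varphi$ are uniformly computable from a code for $\varphi$. In particular, if $\varphi$ is computable infinitary, then $\mathcal A_\varphi$ is computable and $\sigma_\varphi$ is computable $\Pi_2$.

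Adding $\aleph_1$ is unavoidable given (2), since $\aleph_0$ is not homogeneously characterizable [Hj].

**Theorem B.** For a nonempty class $S$ of infinite cardinals, the following are equivalent.

- (a) $S$ is the spectrum of a computable infinitary sentence.
- (b) $S=\operatorname{Spec}(\mathcal A)$ for a computable $\mathcal A$ with a computable $\Pi_2$ Scott sentence.
- (c) $S=\operatorname{Spec}(\mathcal A)$ for a decidable $\mathcal A$, that is, one with computable elementary diagram.
- (d) $S=\operatorname{Spec}(\mathcal A)$ for a computable $\mathcal A$.
- (e) $S=\operatorname{Spec}(\mathcal A)$ for a hyperarithmetical $\mathcal A$.

The implication (e)⇒(a) is due to [GKS]. Their main theorem says that the families in (d) and (e) have the same Hanf number as the family in (a). Theorem B says that the families are equal.

**Corollary C.**

1. For every $\alpha<\omega_1^{CK}$, both $\aleph_\alpha$ and $\beth_\alpha$ are characterized by structures of each kind (b)–(e). Each of these classes of Scott sentences has Hanf number $\beth_{\omega_1^{CK}}$.
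2. Under GCH, the spectra of Scott sentences of infinite computable structures are exactly the class of all infinite cardinals and the intervals $[\aleph_0,\aleph_\beta)$ with $1\le\beta<\omega_1^{CK}$.
3. From a code for an ordinal $1\le\alpha<\omega_1$ one can compute a single complete sentence that homogeneously characterizes $\aleph_\alpha$ in every transitive model of ZFC containing the code.
4. Some computable structure has spectrum $[\aleph_0,\aleph_\omega)$. Relative to a Mahlo cardinal, there is a single computable structure whose spectrum is consistently right-open and consistently right-closed.

**Corollary D.** Every uncountable cardinal characterized by an $L_{\omega_1\omega}$-sentence is homogeneously characterized by a complete sentence. If $\kappa$ and $\lambda$ are characterizable, then $\lambda^\kappa$ and $2^\kappa$ are homogeneously characterizable.

These results solve the problems from [So2] and [SS] mentioned above. The case of $\aleph_\omega$ refutes the conjecture from [So1].

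### Method

We reduce $\varphi$ to a problem of colouring finite tuples. The colouring cannot simply be part of our structure: it may produce uncountably many types, whereas a model of a complete sentence realizes only countably many. Instead, every point *votes* on the colour of every tuple. Conflicting votes are allowed only when the voters and the tuples are dependent in a certain sense. This rule is weak enough for finite structures to amalgamate. Yet in any model of size at least $\aleph_2$, one recovers a correct colouring by choosing colours with uncountably many votes from a fixed set of $\aleph_1$ voters.

The voting rule and its use in Sections 4 and 5 are the new ingredients. Fraïssé constructions that restrict independent sets come from [LaS, Hj, BKL]. Obtaining absolute indiscernibles through a projection comes from [Hj, BFKL]. The counting in Section 4 is that of Kuratowski's free set theorem [Ku].

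## 2. Reduction to a colouring problem

Let $\operatorname{Inj}(X)$ be the set of nonempty finite tuples of distinct elements of $X$. In set-theoretic expressions such as $u\cup v$, a tuple stands for its set of entries.

A *conflict relation* is a binary relation $\perp$ on $\operatorname{Inj}(\omega)\times\omega$ that is invariant under permutations of $\omega$, acting on the tuples and leaving the second coordinates fixed. By invariance it induces a relation on $\operatorname{Inj}(X)\times\omega$ for every set $X$. To decide whether $(u,i)\perp(v,j)$, transport $u$ and $v$ by any injection $u\cup v\to\omega$.

A *good colouring* of $X$ is a map $t:\operatorname{Inj}(X)\to\omega$ such that $(u,t(u))\perp(v,t(v))$ holds for no $u,v$, equal or distinct.

**Lemma 2.1.** For every $\varphi\in L_{\omega_1\omega}$ there is a conflict relation such that an infinite set $X$ has a good colouring if and only if $|X|\in\operatorname{Spec}(\varphi)$. The relation is uniformly computable from a code for $\varphi$.

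*Proof.* We code $\varphi$ by its well-founded syntax tree in negation normal form. Leaves are finitary quantifier-free formulas. Conjunctions and disjunctions are indexed by $\omega$, padding with "true" or "false" if necessary. An index for a computable infinitary sentence effectively gives a computable tree of this kind.

We first Skolemize in the standard way. For each node $s$ introduce a relation symbol $R_s(\bar x)$, where $\bar x$ lists the variables quantified above $s$. Write $si$ for the $i$th child of $s$. Take as axioms $R_{\rm root}$ and the universal closures of:

- $R_s(\bar x)\to\theta(\bar x)$, if $s$ is a leaf labelled $\theta$;
- $R_s(\bar x)\to R_{si}(\bar x)$ for each $i$, if $s$ is a conjunction;
- $\bigvee_i\big(R_s(\bar x)\to R_{si}(\bar x)\big)$, if $s$ is a disjunction;
- $R_s(\bar x)\to R_{s0}(\bar x,y)$, if $s$ is a universal quantifier;
- $R_s(\bar x)\to R_{s0}(\bar x,g_s(\bar x))$, with a new function symbol $g_s$, if $s$ is an existential quantifier.

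A model of $\varphi$ expands to a model of these axioms: interpret each $R_s$ by its subformula and choose witnesses. Conversely, the axioms imply $\varphi$, by induction on the tree.

Close the axioms under substitution of terms for the universally quantified variables, and list the result as
$$\forall\bar x_k\bigvee_{i<\omega}\theta_{k,i}(\bar x_k)\qquad(k<\omega).\tag{1}$$
Each $\theta_{k,i}$ is finitary and quantifier-free, and the list is computable from the code.

Let the colours code all pairs $(m,p)$, where $m<\omega$ and $p$ is a finite set of finitary quantifier-free formulas. For $u=(u_0,\dots,u_{n-1})\in\operatorname{Inj}(X)$, let $p(u)$ be the result of replacing each $x_j$, $j<n$, by a new constant naming $u_j$. Call $(m,p)$ *suitable for $u$* if:

- (i) the variables of $p$ are among $x_0,\dots,x_{n-1}$, and $p(u)\cup\{u_j\ne u_l:j<l<n\}$ is satisfiable;
- (ii) for each $k<n$ and each tuple $\bar a$ of entries of $u$ of length $|\bar x_k|$, with repetitions allowed, there is $i<m$ with $\theta_{k,i}(\bar a)\in p(u)$.

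Declare $(u,(m,p))\perp(v,(m',p'))$ if one of the colours is not suitable for its tuple, or if $u\subsetneq v$ and $p(u)\not\subseteq p'(v)$. This is a conflict relation. It is computable from the code, because satisfiability of a finite set of quantifier-free sentences is decidable.

Suppose $X$ carries a model of (1). Define $t(v)=(m_v,p_v)$ by recursion on the length of $v$, so that $p_v(v)$ consists of true sentences. Put into $p_v(v)$ the sets $p_u(u)$ for the finitely many $u\subsetneq v$, and one true disjunct for each of the finitely many requirements in (ii). Take $m_v$ large enough. Then $t$ is good.

Conversely, let $t(u)=(m_u,p_u)$ be a good colouring of an infinite set $X$. Put
$$\Sigma=\bigcup_u p_u(u)\ \cup\ \{a\ne b: a,b\in X\text{ distinct}\}.$$
Any finitely many tuples are properly contained in a single tuple $v$. So $\Sigma$ is finitely satisfiable, by goodness and (i). By compactness it has a model. Let $N$ be the substructure generated by $X$. Then $|N|=|X|$.

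By (ii), each disjunction in (1) holds at every tuple from $X$. Since (1) is closed under substitution of terms, each holds at every tuple from $N$. Hence $N\models\varphi$. ∎

## 3. The complete sentence

Fix a conflict relation $\perp$. A *presystem* $M=(W,P,\pi,f,c)$ consists of:

- disjoint, possibly empty, sets $W$ and $P$, whose union is the universe;
- a map $\pi:W\to P$;
- a map $f$ sending each nonempty finite subset of $W$ to a finite subset of $W$;
- a map $c:\operatorname{Inj}(W)\times W\to\omega$.

We read $c(u,y)$ as the vote of $y$ on the colour of $u$. A presystem is a *system* if it obeys the following rule for all $u,v\in\operatorname{Inj}(W)$ and $y,z\in W$.

> $(*)$ Put $s=u\cup v$. If $(u,c(u,y))\perp(v,c(v,z))$, then
> $$y\in f(s\cup\{z\}),\quad\text{or}\quad z\in f(s\cup\{y\}),\quad\text{or}\quad s\cap f(\{y,z\})\ne\emptyset .$$

Write $A\le M$, and call $A$ a *subsystem* of $M$, if $W^A\subseteq W^M$, $P^A\subseteq P^M$, and the three maps of $A$ are restrictions of those of $M$. Subsystems correspond to subsets closed under $\pi$ and $f$. An *embedding* is an isomorphism onto a subsystem.

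There are only countably many finite systems up to isomorphism. Whether a finite presystem is a system is decidable from $\perp$.

**Lemma 3.1.** Let $A\le B_0$ and $A\le B_1$ be finite systems with $B_0\cap B_1=A$. There is a system $D$ with universe $B_0\cup B_1$ such that $B_0,B_1\le D$.

*Proof.* Call a subset of $W^D=W^{B_0}\cup W^{B_1}$ *mixed* if it is contained in neither $B_0$ nor $B_1$. Keep the maps of $B_0$ and $B_1$. Put $f(r)=W^D$ for mixed $r$, and $c(u,y)=0$ for mixed $u\cup\{y\}$.

Consider an instance of $(*)$. If $s\cup\{y,z\}$ is not mixed, the instance holds in $B_0$ or $B_1$. Otherwise this set contains a point of $B_0\setminus A$ and a point of $B_1\setminus A$. Any two points of $s\cup\{y,z\}$ lie together in one of
$$s\cup\{z\},\qquad s\cup\{y\},\qquad\{y,z\}.$$
So one of these sets is mixed. Its $f$-value is $W^D$, and the corresponding alternative of $(*)$ holds. ∎

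A system $M$ is *generic* if:

- **(G1)** every finite subset of $M$ lies in a finite subsystem;
- **(G2)** for all finite systems $A\le B$, every embedding $A\to M$ extends to an embedding $B\to M$.

In a generic system $P$ is infinite, as (G2) shows when applied to systems with $W=\emptyset$. Also $\pi$ is onto. Indeed, for $p\in P$ the subsystem $\{p\}$ extends to a system $\{p,w\}$ with $\pi(w)=p$ and $f(\{w\})=\{w\}$. Therefore
$$|M|=|W^M|\quad\text{for every generic }M.\tag{2}$$

We regard presystems as relational structures. The vocabulary has symbols for $W$, $P$ and the graph of $\pi$, together with the following, for $n\ge1$ and $k,i\ge0$:

- $F_{n,k}(u,\bar b)$, meaning that $u\in\operatorname{Inj}(W)$ has length $n$ and the $k$-tuple $\bar b$ lists $f(u)$ without repetition;
- $C_{n,i}(u,y)$, meaning that $u\in\operatorname{Inj}(W)$ has length $n$, $y\in W$, and $c(u,y)=i$.

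**Lemma 3.2.** There is a unique countable generic system $\mathcal G$ up to isomorphism, and $P$ is a set of absolute indiscernibles in it. The generic systems are the models of a $\Pi_2$ sentence $\sigma$. Both $\sigma$ and a copy of $\mathcal G$ are uniformly computable from $\perp$.

*Proof. Existence.* List, computably in $\perp$, all pairs $A\le B$ of finite systems with universes contained in $\omega$, each pair infinitely often. Build finite systems $\emptyset=G_0\le G_1\le\cdots$ on initial segments of $\omega$. If the $n$th pair has $A\le G_n$, obtain $G_{n+1}$ by amalgamating $G_n$ with a copy of $B$ over $A$. Otherwise put $G_{n+1}=G_n$.

The union is generic and has universe $\omega$. An atomic statement about a tuple is decided in the first $G_n$ containing that tuple.

*Uniqueness and indiscernibility.* Let $M,N$ be countable and generic, and let $h:P^M\to P^N$ be any bijection. Consider the isomorphisms $e$ from a finite $A\le M$ onto a subsystem of $N$ that agree with $h$ on $P^A$. The empty map is one of them.

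Given such an $e$ and $a\in M$, choose a finite $B\le M$ containing $A\cup\{a\}$. Then $A\cup P^B\le B$, and $e\cup(h\restriction P^B)$ embeds $A\cup P^B$ in $N$. By (G2) this embedding extends to $B$, and the extension agrees with $h$ on $P^B$. The other direction is symmetric. By back-and-forth, $h$ extends to an isomorphism $M\to N$. This proves both claims.

*Axioms.* Being a presystem is expressed by universal axioms for the sorts and for well-definedness of the maps, together with $\Pi_2$ axioms saying that their values exist. Rule $(*)$ is a countable conjunction of universal sentences.

Only finitely many atomic statements are true in a finite system $A$. Let $\delta_A$ be their conjunction, together with the inequalities between distinct elements, written with one variable for each element. This formula specifies every value of the three maps on $A$. So, in any presystem, it defines the embeddings of $A$.

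Condition (G1) now says, for each $n$,
$$\forall x_1\dots x_n\bigvee_A\exists\bar y\,\big(\delta_A(\bar y)\wedge\{x_1,\dots,x_n\}\subseteq\bar y\big).$$
Condition (G2) is the conjunction, over all $A\le B$, of
$$\forall\bar x\,\big(\delta_A(\bar x)\to\exists\bar y\,\delta_B(\bar x,\bar y)\big).$$
All these axioms are $\Pi_2$ and can be listed computably in $\perp$. ∎

Thus $\sigma$ is a Scott sentence of $\mathcal G$. The next two sections compute its spectrum.

## 4. From a large system to a good colouring

**Proposition 4.1.** If $M$ is a system with $|W|=\kappa\ge\aleph_2$, then some subset of $W$ of size $\kappa$ has a good colouring.

*Proof.* Fix $Z\subseteq W$ of size $\aleph_1$, and put
$$X=W\setminus\bigcup_{y,z\in Z}f(\{y,z\}).$$
At most $\aleph_1$ points are removed, so $|X|=\kappa$. For each $u\in\operatorname{Inj}(X)$ choose $t(u)\in\omega$ such that
$$Z_u=\{y\in Z:c(u,y)=t(u)\}$$
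is uncountable.

Suppose that $(u,t(u))\perp(v,t(v))$, and put $s=u\cup v$. Take a countably infinite $Y\subseteq Z_u$. Since $Z_v$ is uncountable, we can choose
$$z\in Z_v\setminus\bigcup_{y\in Y}f(s\cup\{y\}).$$
Since $Y$ is infinite, we can then choose $y\in Y\setminus f(s\cup\{z\})$.

Now $(u,c(u,y))\perp(v,c(v,z))$. The first two alternatives of $(*)$ fail by the choice of $y$ and $z$. The third fails because $s\subseteq X$. This contradiction shows that $t$ is good. ∎

## 5. From a good colouring to a generic system

Fix an infinite cardinal $\kappa$ and a good colouring $t$ of $\kappa$. We build a generic system by attaching finite systems, and let every vote not prescribed by them agree with $t$. An auxiliary map $H$, which is not part of the structure, records the finite system in which each point was created.

Let $M$ be a presystem with $W\subseteq\kappa$, and let $H$ send each $w\in W$ to a finite subset of $W$. Put $H(r)=\bigcup_{w\in r}H(w)$ for $r\subseteq W$. Call a nonempty finite set $r\subseteq W$ *local* if $r\subseteq H(w)$ for some $w\in r$. Call $H$ a *history* for $M$ if:

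- **(H1)** $w\in H(w)$, and $w'\in H(w)$ implies $H(w')\subseteq H(w)$;
- **(H2)** $f(r)\subseteq H(r)$ for every nonempty finite $r$, with equality if $r$ is not local;
- **(H3)** $c(u,y)=t(u)$ whenever $u\cup\{y\}$ is not local;
- **(H4)** $(*)$ holds whenever $u\cup v\cup\{y,z\}\subseteq H(w)$ for some $w\in W$.

By (H1), if $r$ is local then $H(r)=H(w)$ for some $w\in r$. Call a subsystem $A$ *$H$-closed* if $H(W^A)=W^A$.

**Lemma 5.1.** A presystem with a history is a system, and each of its finite subsets lies in a finite $H$-closed subsystem.

*Proof.* Given a finite set $E$, put $W^A=H(E\cap W)$ and $P^A=(E\cap P)\cup\pi[W^A]$. By (H1) and (H2), this defines a finite $H$-closed subsystem containing $E$.

Suppose that $(*)$ fails for $u,v,y,z$, and put $s=u\cup v$. By (H4), no single $H(w)$ contains $s\cup\{y,z\}$. We claim that
$$y\notin H(s\cup\{z\})\quad\text{and}\quad z\notin H(s\cup\{y\}).\tag{3}$$
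Assume $y\in H(s\cup\{z\})$. If $s\cup\{z\}$ is local, then $s\cup\{y,z\}$ lies in a single $H(w)$, which is impossible. If it is not local, then $y\in f(s\cup\{z\})$ by (H2), so $(*)$ holds after all. This proves the first half of (3), and the second is symmetric.

By (3), the set $\{y,z\}$ is not local. Hence $f(\{y,z\})=H(y)\cup H(z)$. Since the third alternative of $(*)$ fails,
$$s\cap\big(H(y)\cup H(z)\big)=\emptyset.\tag{4}$$

It follows that $u\cup\{y\}$ is not local. It is not contained in $H(y)$, by (4) and $u\ne\emptyset$. It is not contained in $H(w)$ for any $w\in u$, by (3). In the same way, $v\cup\{z\}$ is not local.

By (H3), $c(u,y)=t(u)$ and $c(v,z)=t(v)$. Hence $(u,t(u))\perp(v,t(v))$, contradicting the goodness of $t$. ∎

**Proposition 5.2.** There is a generic system $M$ with $|M|=|P^M|=\kappa$.

*Proof.* Partition $\kappa$ into sets $X_n$, $n<\omega$, each of size $\kappa$. We construct systems $\emptyset=M_0\le M_1\le\cdots$ of size at most $\kappa$, with $W^{M_n}\subseteq\bigcup_{j<n}X_j$. Each has a history extending the previous one, and we write $H$ for all of them. Points of $P$ are taken from outside $\kappa$.

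Given $M_n$, consider the pairs $A\le B$ in which $A$ is a finite $H$-closed subsystem of $M_n$ and $B$ is a finite system. Up to isomorphism of $B$ over $A$, there are at most $\kappa$ such pairs. List them as $(A_\xi,B_\xi)$, $\xi<\kappa$, each occurring $\kappa$ times. Choose the copies so that the sets $B_\xi\setminus A_\xi$ are pairwise disjoint and disjoint from $M_n$, with their $W$-parts inside $X_n$.

Let $M_{n+1}$ have universe $M_n\cup\bigcup_\xi B_\xi$. For $w\in W^{B_\xi}\setminus W^{A_\xi}$, put
$$H(w)=W^{B_\xi}.$$
Keep the maps $\pi,f,c$ of $M_n$ and of every $B_\xi$. These agree on overlaps, since $B_\xi\cap M_n=A_\xi$ is a subsystem of both, and distinct $B_\xi$ meet only inside $M_n$. For all remaining arguments put
$$f(r)=H(r),\qquad c(u,y)=t(u).\tag{5}$$
Then $M_{n+1}$ is a presystem, $M_n\le M_{n+1}$, and $B_\xi\le M_{n+1}$ for every $\xi$.

We check that $H$ is a history. Condition (H1) holds because each $A_\xi$ is $H$-closed. Condition (H4) holds because $M_n$ and the $B_\xi$ are systems. For (H2) and (H3), let $r$ be the set in question, so that $r=u\cup\{y\}$ in (H3). There are three cases.

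- If $r\subseteq M_n$, the conditions hold by induction.
- If $r\subseteq B_\xi$ and $r\not\subseteq M_n$, then $r$ contains a new point of $B_\xi$. So $r$ is local, and $f(r)\subseteq W^{B_\xi}=H(r)$.
- Otherwise the conditions hold by (5).

By Lemma 5.1, $M_{n+1}$ is a system. This completes the construction.

Let $M=\bigcup_nM_n$. Then $H$ is a history for $M$, so $M$ is a system satisfying (G1).

For (G2), let $A\le M$ be finite and let $A\le B$ with $B$ a finite system. Choose a finite $H$-closed $A'\le M$ containing $A$, and choose $n$ with $A'\le M_n$. By Lemma 3.1, amalgamate $A'$ and a copy of $B$ over $A$ to obtain a finite system $B'\ge A'$. By construction, $B'$ embeds in $M_{n+1}$ over $A'$. Thus $B$ embeds in $M$ over $A$.

Finally, $|M|\le\kappa$. The extension of the empty system by one point of $P$ was used $\kappa$ times, so $|P^M|=\kappa$. ∎

We will use the following elementary fact.

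**Fact 5.3.** Let $\mu$ be an infinite cardinal. A linear order in which every point has fewer than $\mu$ predecessors has size at most $\mu$.

Indeed, any subset of size $\mu$ is cofinal, so the order is then a union of $\mu$ sets of size at most $\mu$.

**Proof of Theorem A.** Let $\chi$ be the computable sentence saying that $<$ is a linear order and
$$\forall x\forall y\,\Big(y<x\to\bigvee_n y=g_n(x)\Big).$$
It has a model on $\omega_1$, so Fact 5.3 gives $\operatorname{Spec}(\chi)=\{\aleph_0,\aleph_1\}$.

Apply Lemma 2.1 to $\varphi\vee\chi$. The infinite cardinals with good colourings are then exactly those in $S=\operatorname{Spec}(\varphi)\cup\{\aleph_0,\aleph_1\}$. Let $\mathcal A_\varphi$ and $\sigma_\varphi$ be the structure and sentence given by Lemma 3.2.

For each $\kappa\in S$, Proposition 5.2 gives a model $M$ of $\sigma_\varphi$ with $|M|=|P^M|=\kappa$. Conversely, if $\sigma_\varphi$ has a model of size $\kappa\ge\aleph_2$, then $\kappa\in S$ by equation (2) and Proposition 4.1. The remaining assertions are contained in Lemmas 2.1 and 3.2. ∎

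## 6. Proof of Theorem B

**(a)⇒(b).** If $\aleph_1\in S$, apply Theorem A. Otherwise $S=\{\aleph_0\}$. Take $\omega$ with a predicate for each singleton. Its Scott sentence says that these predicates partition the universe into singletons, and is computable $\Pi_2$.

**(b)⇒(c).** We use a coding in the style of Marker extensions [Mr]. We may assume that $\mathcal A$ is relational, with relations $R_i$ of arity $n_i\ge1$ for $i<\omega$.

For any infinite structure $\mathcal B$ in this vocabulary, form $D(\mathcal B)$ as follows. Its universe is partitioned by predicates $U,Q_0,Q_1,\dots$, where $U$ is the universe of $\mathcal B$. There are surjections $p_i:Q_i\to U^{n_i}$, given by coordinate functions that are the identity off $Q_i$. There is a permutation $\tau$, with a symbol for its inverse, which fixes $U$ pointwise. The fibre $p_i^{-1}(\bar b)$ consists of two infinite $\tau$-orbits if $\mathcal B\models R_i(\bar b)$, and of one otherwise. The symbols $R_i$ are not in the new vocabulary.

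We have $|D(\mathcal B)|=|\mathcal B|$. The number of orbits in a fibre is expressible in $L_{\omega_1\omega}$. So there is a sentence whose models are exactly the copies of the structures $D(\mathcal B)$ with $\mathcal B$ satisfying the Scott sentence of $\mathcal A$. It is a Scott sentence of $D(\mathcal A)$. Hence $\operatorname{Spec}(D(\mathcal A))=\operatorname{Spec}(\mathcal A)$.

The structure $D(\mathcal A)$ has a computable copy. It satisfies the computably axiomatized first-order theory $T$ which says:

- $U$ is infinite, and $U,Q_0,Q_1,\dots$ are pairwise disjoint;
- $p_i$ maps $Q_i$ onto $U^{n_i}$, and its coordinates are the identity off $Q_i$;
- $\tau$ and $\tau^{-1}$ are inverse permutations that fix $U$ pointwise, preserve each fibre, and have no finite cycles outside $U$.

In an $\omega$-saturated model of $T$, every fibre contains infinitely many orbits, and so does the complement of $U\cup\bigcup_iQ_i$. A finitely generated substructure consists of finitely many points of $U$ and finitely many infinite orbits.

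An isomorphism between finitely generated substructures of two such models therefore extends to any further point. First match any new points of $U$ that are needed. Then, if necessary, match the point's orbit with an unused orbit in the corresponding fibre or complement. Thus $T$ is complete and eliminates quantifiers. The elimination is effective, by searching for proofs. Every computable model of $T$ is therefore decidable.

**(c)⇒(d)⇒(e)** is immediate.

**(e)⇒(a).** This is the argument of [GKS, Section 2]. Assume that $\mathcal A$ has universe $\omega$. Add a predicate $R_{\bar a}$ for each $\bar a\in\omega^{<\omega}$. Let $\psi$ be the conjunction of $R_\emptyset$ and the universal closures of
$$R_{\bar a}(\bar x)\to\theta(\bar x)\quad\text{for each literal $\theta$ true of $\bar a$ in $\mathcal A$},$$
$$R_{\bar a}(\bar x)\to\Big(\bigwedge_b\exists y\,R_{\bar ab}(\bar x,y)\ \wedge\ \forall y\bigvee_bR_{\bar ab}(\bar x,y)\Big).$$
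A structure expands to a model of $\psi$ exactly when it is back-and-forth equivalent to $\mathcal A$, that is, when it satisfies the Scott sentence of $\mathcal A$. So $\operatorname{Spec}(\psi)=\operatorname{Spec}(\mathcal A)$.

Since $\mathcal A$ is hyperarithmetical, $\psi$ belongs to the admissible set $L_{\omega_1^{CK}}$. Every sentence in this set, in a computable vocabulary, is logically equivalent to a computable infinitary sentence (see [AK] and [GKS, Section 1.1]). ∎

## 7. Proofs of the corollaries

It now suffices to write down sentences with the desired spectra, without regard to completeness. We use two classical examples. Let $(I,\prec)$ be a well-ordering of a subset of $\omega$, of type $\beta\ge1$. Let $\rho(i)$ be the rank of $i\in I$, and take unary predicates $U_i$ for $i\in I$.

**Alephs.** Let $\varphi_I$ say that $<$ is a linear order, that some $U_i$ is the whole universe, and the following:

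> For each $i$ and each $x\in U_i$, the set $\{y\in U_i:y<x\}$ is finite or is contained in $\{g(x,z):z\in U_j\}$ for some $j\prec i$.

Induction and Fact 5.3 give $|U_i|\le\aleph_{\rho(i)}$. For $\gamma<\beta$ there is a model on $\omega_\gamma$. Take $U_i=\omega_{\rho(i)}$ if $\rho(i)\le\gamma$ and $U_i=\emptyset$ otherwise, and let $g(x,\cdot)$ map $|x|$ onto $x$ for each infinite $x$. Thus
$$\operatorname{Spec}(\varphi_I)=[\aleph_0,\aleph_\beta).$$

**Beths.** Let $\psi_I$ say that $E$ is an extensional binary relation, that some $U_i$ is the whole universe, and the following:

> For each $i$, every $x\in U_i$ is one of the constants $d_n$, $n<\omega$, or has all its $E$-predecessors in $U_j$ for some $j\prec i$.

By induction, $|U_i|\le\aleph_0+\sum_{j\prec i}2^{|U_j|}\le\beth_{\rho(i)}$. For $\gamma<\beta$ there is a model on $(V_{\omega+\gamma},\in)$. Let the constants list $V_\omega$, and take $U_i=V_{\omega+\rho(i)}$ if $\rho(i)\le\gamma$ and $U_i=\emptyset$ otherwise. Thus
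$$\operatorname{Spec}(\psi_I)=\bigcup_{\gamma<\beta}[\aleph_0,\beth_\gamma].$$

Both sentences are uniformly computable from $(I,\prec)$.

We also use the Morley–Barwise theorem (see [Ke] and [GKS, Section 1.1]): a computable infinitary sentence with models of size $\beth_\alpha$ for all $\alpha<\omega_1^{CK}$ has models of all infinite sizes.

**Proof of Corollary C.**

(1) Apply Theorem B to $\varphi_I$ and $\psi_I$, with $I$ computable of type $\alpha+1$. The sentences $\psi_I$ give the lower bound for the Hanf number. The upper bound follows from Theorem B and the Morley–Barwise theorem.

(2) Under GCH, a bounded spectrum of a computable structure omits some $\beth_\alpha=\aleph_\alpha$ with $\alpha<\omega_1^{CK}$. It is therefore one of the stated intervals. Conversely, apply Theorem B to the sentences $\varphi_I$ and to a valid sentence.

(3) Use $\sigma_{\varphi_I}$ with $I$ of type $\alpha+1$. Its computation from the code is absolute, and Theorem A is a theorem of ZFC.

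(4) For the first claim use $\mathcal A_{\varphi_I}$ with $I=\omega$. For the second, Sinapova and Souldatos [SS] give a sentence $\psi$ that consistently has spectrum $[\aleph_0,\aleph_{\omega_1}]$. Relative to a Mahlo cardinal, it also consistently has spectrum $[\aleph_0,2^{\aleph_1})$ with $2^{\aleph_1}$ weakly inaccessible. Their sentence is the conjunction of a first-order sentence with the statement that a predicate is enumerated by constants $c_n$, so it is computable. The computable structure $\mathcal A_\psi$ has the same spectrum as $\psi$ in both models. ∎

**Proof of Corollary D.** The first assertion is Theorem A(1) and (2).

For the second, let $\varphi$ and $\psi$ characterize $\kappa$ and $\lambda$. We may assume that their vocabularies are relational and disjoint. Take new unary predicates $A,B$ and a binary function symbol $e$. Consider the sentence saying:

- $A$ is a model of $\varphi$ and $B$ is a model of $\psi$;
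- for every $x$, the function $e(x,\cdot)$ maps $A$ into $B$;
- distinct points $x$ give distinct functions $A\to B$.

Every model has size at most $\lambda^\kappa$, and this size is attained. So the sentence characterizes $\lambda^\kappa$, and the first assertion applies. Finally, $2^\kappa=\kappa^\kappa$. ∎
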